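# Classical dynamical r-matrices without a reductive decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pujol classified formal solutions of the classical dynamical Yang–Baxter equation at $0\in\mathfrak l^*$, for a Lie quasi-bialgebra with a reductive decomposition $\mathfrak g=\mathfrak l\oplus\mathfrak m$. We treat an arbitrary subalgebra $\mathfrak l$, an arbitrary base point, and smooth, analytic or formal solutions. The gauge classes with a given Lagrangian subalgebra form a torsor under an explicit group that does not depend on the quasi-bialgebra structure. Computing this group gives necessary and sufficient conditions for uniqueness. For complex semisimple $\mathfrak g$ and nonzero coupling constant, we determine all subalgebras $\mathfrak l$ that admit a solution. We also extend Pujol's duality criterion away from the origin.

## 1. Introduction

### 1.1 Setting

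Lie algebras are finite-dimensional over $\mathbb R$ or $\mathbb C$, and a star on a linear map denotes its transpose. Let $\mathfrak d$ be a Lie algebra with a nondegenerate invariant symmetric form $(\,,)$. Let $\mathfrak g=\mathfrak g^\perp$ be a Lagrangian subalgebra. Fix a Lagrangian complement and identify it with $\mathfrak g^*$. These data are the same as a Lie quasi-bialgebra with double $\mathfrak d$.

Let $i:\mathfrak l\to\mathfrak g$ be any subalgebra, and let $L\subset G\subset D$ be the local Lie groups. Give $\mathfrak l^*$ the Poisson bracket $\{z,w\}=[z,w]$, and put $X_\phi=\{\phi,\cdot\}$.

A *solution* is a map $\ell$ from an open subset of $\mathfrak l^*$ to $\bigwedge^2\mathfrak g\subset\operatorname{Hom}(\mathfrak g^*,\mathfrak g)$ such that $\tau\xi=\xi+\ell\xi$ satisfies

$$\sum_{\rm cyc}\langle\zeta,(\partial_{i^*\xi}\ell)\eta\rangle=([\tau\xi,\tau\eta],\tau\zeta),\tag{1}$$

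$$\langle\eta,(X_z\ell)\xi\rangle+([z,\tau\xi],\tau\eta)=0\tag{2}$$

for all $\xi,\eta,\zeta\in\mathfrak g^*$ and $z\in\mathfrak l$. These are the dynamical $\ell$-matrices of [PP, P]. For zero cobracket they are the dynamical $r$-matrices of [EV].

We study germs at a point $p_0\in\mathfrak l^*$ in one of three classes: smooth, analytic (real or complex), or formal. Write $\mathfrak l_p$ for the coadjoint stabilizer of $p$, and put $\mathfrak h=\mathfrak l_{p_0}$. The *vertex algebra* of $\ell$ is

$$\mathfrak k(\ell)=\{z+\tau_{p_0}\xi:\ z\in\mathfrak l,\ i^*\xi=X_z(p_0)\}.$$

It belongs to the set $\operatorname{Lag}_{\mathfrak h}$ of Lagrangian subalgebras $\mathfrak k\subset\mathfrak d$ with $\mathfrak k\cap\mathfrak g=\mathfrak h$.

Let $f$ be a germ of a Poisson diffeomorphism of $\mathfrak l^*$ fixing $p_0$. Let $\sigma:(\mathfrak l^*,p_0)\to(G,1)$ be a germ, and put $\mu=d\sigma\,\sigma^{-1}$. Call $(f,\sigma)$ *admissible* if

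$$d(z\circ f)=\operatorname{Ad}_\sigma z-\mu(X_{z\circ f})\qquad(z\in\mathfrak l).\tag{3}$$

Here differentials of functions on $\mathfrak l^*$ are viewed as $\mathfrak l$-valued functions. We shall see that admissible pairs act on solutions by

$$\tau'_p=\bigl(\operatorname{Ad}_\sigma\tau_{f(p)}+\mu\,(d_pf)^{-1}i^*\bigr)\operatorname{Ad}_\sigma^*-\,i\mu^*.\tag{4}$$

For $f=\mathrm{id}$, condition (3) says that $\sigma$ is equivariant, and (4) is the usual *gauge transformation*. Let $\mathcal M$ be the set of gauge classes of solutions, with the normalization $\sigma(p_0)=1$ as in [ES]. The vertex algebra defines the *vertex map* $\mathcal M\to\operatorname{Lag}_{\mathfrak h}$.

### 1.2 Previous results

Etingof and Varchenko [EV] classified solutions for simple $\mathfrak g$ when $\mathfrak l$ is a Cartan subalgebra, or a reductive subalgebra containing one. Schiffmann [S] treated subalgebras of a Cartan subalgebra for nonzero coupling constant. The link with Lagrangian subalgebras and Poisson homogeneous spaces is due to Lu [Lu], Liu–Xu [LX1] and Karolinsky–Stolin [KS].

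For general $\mathfrak g$, Etingof and Schiffmann [ES] classified formal $r$-matrices at $0$, assuming a reductive decomposition $\mathfrak g=\mathfrak l\oplus\mathfrak m$ and a compatibility condition. Following [PP], Pujol [P] removed the compatibility condition. His theorem is the most general one I know:

> If $p_0=0$ and $\mathfrak g=\mathfrak l\oplus\mathfrak m$ is reductive, then, under the necessary conditions on the quasi-bialgebra, there is an explicit analytic solution vanishing at $0$. Every solution vanishing at $0$ is *formally* gauge equivalent to it. For a base containing $0$, the dual Poisson groupoid is dynamical if and only if a reductive decomposition exists.

Without a reductive decomposition, uniqueness fails. An example of Xu has infinite-dimensional $\mathcal M$, and it disproves the general uniqueness statement of [EV]; see [ES, Remarks 2 and 3]. I know of no general classification in this case. Later work on these structures, such as [EE, A], concerns quantization and integration.

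### 1.3 New results

Let $\mathcal P$ be the group of all $f$ that occur in admissible pairs. Let $\operatorname{Ham}$ be the group generated by the time-one flows of fields $X_{\phi_t}$ with $d\phi_t(p_0)=0$. It is a normal subgroup of $\mathcal P$ (Section 3). Put

$$\operatorname{Out}=\mathcal P/\operatorname{Ham}.$$

In each class, this group depends only on the Lie algebras $\mathfrak l\subset\mathfrak g$ and on $p_0$.

**Theorem A.** *Let $\mathfrak l$ and $p_0$ be arbitrary. In each of the three classes:*

1. *Formula (4) defines a free action of $\operatorname{Out}$ on $\mathcal M$. Its orbits are exactly the nonempty fibres of the vertex map.*
2. *An element $\mathfrak k\in\operatorname{Lag}_{\mathfrak h}$ is a vertex algebra if and only if its model base is isomorphic to the transverse base at $p_0$. Both bases are constructed explicitly in Section 4.*

Thus, whenever a solution exists, the vertex algebra is a complete gauge invariant if and only if $\operatorname{Out}=1$. The condition in part 2 is an isomorphism problem, not in general a finite algebraic test. It becomes algebraic in Theorems B(1) and C.

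**Theorem B.**

1. *Suppose the stabilizer $\mathfrak h$ has an $\mathfrak h$-invariant complement in $\mathfrak g$. Then $\operatorname{Out}=1$ in every class. If $\mathfrak h$ also has an invariant complement in $\mathfrak d$, the vertex map is bijective and every gauge class contains an analytic solution. Otherwise there are no solutions.*

2. *Suppose $\mathfrak l$ is abelian. Let $\mathfrak w\subset\mathfrak{gl}(\mathfrak l^*)$ be the image of the normalizer of $\mathfrak l$ in $\mathfrak g$. Let $\mathfrak w^{(j)}$ be its $j$-th Cartan prolongation: the homogeneous polynomial vector fields of degree $j+1$ whose Jacobian takes values in $\mathfrak w$. If some $\mathfrak w^{(j)}$ vanishes, then in every class $\operatorname{Out}$ is the simply connected nilpotent Lie group with Lie algebra $\bigoplus_{j\ge1}\mathfrak w^{(j)}$. Otherwise it is infinite-dimensional. In particular, $\operatorname{Out}=1$ if and only if $\mathfrak w^{(1)}=0$.*

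3. *For arbitrary $\mathfrak l$, at $p_0=0$ and in the formal class, $\operatorname{Out}$ is the prounipotent group with Lie algebra*
$$\prod_{n\ge2}\ker\Bigl(H^1(\mathfrak l,S^n\mathfrak l)\xrightarrow{\ d\ }H^1(\mathfrak l,S^{n-1}\mathfrak l\otimes\mathfrak g)\Bigr).$$

Pujol's classification is the formal case $p_0=0$ of part 1. Even at $p_0=0$, part 1 strengthens his formal equivalence to smooth or analytic equivalence.

Part 2 shows that a reductive decomposition is not necessary for uniqueness. Take $\mathfrak l=\mathbb C^n$ and $\mathfrak g=\mathfrak a\ltimes\mathbb C^n$ with $0\ne\mathfrak a\subset\mathfrak{gl}_n$. Then $\mathfrak l$ has no invariant complement. The classical prolongations [K] give:

- For $\mathfrak a=\mathfrak{so}_n$, the group $\operatorname{Out}$ is trivial.
- For $\mathfrak a=\mathfrak{co}_n$ with $n\ge3$, it is $\mathbb C^n$.
- For $\mathfrak a=\mathfrak{gl}_n$, it consists of all diffeomorphism germs tangent to the identity. Xu's example is $n=1$.

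Now let $\mathfrak g$ be complex semisimple, embedded diagonally in $\mathfrak d=\mathfrak g\oplus\mathfrak g$, where $\mathfrak d$ carries the difference of the Killing forms. With the antidiagonal as complement, solutions are the skew parts of dynamical $r$-matrices with nonzero coupling constant. Call $p\in\mathfrak l^*$ *toral* if $\mathfrak l_p$ consists of semisimple elements of $\mathfrak g$.

**Theorem C.** *In this setting, let $\mathfrak l\subset\mathfrak g$ be any subalgebra. A holomorphic solution exists on some nonempty open subset of $\mathfrak l^*$ if and only if $\mathfrak l^*$ has a toral point. The domain of every holomorphic solution contains a dense open set of toral points. At every toral point the vertex map is a bijection of nonempty sets.*

For example, an abelian $\mathfrak l$ admits a solution exactly when it lies in a Cartan subalgebra. Every parabolic subalgebra of $\mathfrak{sl}_n$ or $\mathfrak{sp}_{2n}$ admits one, since its generic stabilizer is toral [Pa]. Parabolic subalgebras that are not quasi-reductive admit none, and these exist already in $\mathfrak{so}_8$ [Pa, DKT].

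Finally, a solution is *bidynamical* if the dual of its Poisson groupoid is again dynamical. Section 7 gives the precise local definition.

**Theorem D.** *Suppose $\mathfrak h$ has an invariant complement in $\mathfrak l$. A solution at $p_0$ with vertex algebra $\mathfrak k$ is bidynamical if and only if*

1. *$\mathfrak h$ has an invariant complement in $\mathfrak g$, and*
2. *the inclusion $\mathfrak h\subset\mathfrak k$ extends to an embedding of Lie algebras $\mathfrak l\to\mathfrak k$.*

At $p_0=0$ the hypothesis and condition 2 are automatic, and this is the local form of Pujol's criterion.

**Methods and conventions.** The Dirac description of solutions is due to Liu and Xu [LX1, LX2]; see also [A]. We use Euler-like sections as in [BLM], and Moser's method, which is applied to related problems in [AM].

In Sections 2–5 and 7, all maps are germs in the chosen class. The arguments use only the inverse function theorem, integration along rays, and ordinary differential equations, so they apply in every class. Families depend on $t\in[0,1]$ smoothly in the smooth class and analytically otherwise (coefficientwise in the formal class). The fields that we integrate up to time $1$ vanish at the base point, so their flows exist as germs.

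## 2. Solutions as Dirac structures

### 2.1 Generalized solutions

Let $U$ be a germ of a manifold at $o$, with coordinates centred at $o$. Let $\mathcal E$ be the Euler field and $\kappa$ the radial homotopy operator of the Poincaré lemma.

The standard Courant algebroid $E=TU\oplus T^*U\oplus\mathfrak d$ has anchor the projection to $TU$. Its pairing and bracket are

$$\langle X+\alpha+a,\;Y+\beta+b\rangle=\alpha(Y)+\beta(X)+(a,b),$$

$$[\![X+\alpha+a,\;Y+\beta+b]\!]=[X,Y]+\bigl(\mathcal L_X\beta-\iota_Yd\alpha+(da,b)\bigr)+\bigl(Xb-Ya+[a,b]\bigr).$$

Note that $[\![d\phi,\cdot]\!]=0$. The quotient $E/T^*U$ is the trivial Lie algebroid $TU\oplus\mathfrak d$.

A Lagrangian subbundle is *Dirac* if its sections are closed under the bracket. Equivalently, the skew tensor $\langle[\![\cdot,\cdot]\!],\cdot\rangle$ vanishes on it. For example, $A=TU\oplus\mathfrak g$ is Dirac.

A Dirac structure $F$ is *transitive* if its anchor is onto, or equivalently if $F\cap T^*U=0$. It then maps isomorphically onto a subalgebroid $\bar F\subset TU\oplus\mathfrak d$. Each $\mathfrak k_p=\bar F_p\cap\mathfrak d$ is an isotropic subalgebra of dimension $\dim\mathfrak g$, hence Lagrangian. We call $\mathfrak k_o$ the vertex algebra of $F$.

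A *generalized solution* is a transitive Dirac structure complementary to $A$. Every Lagrangian complement of $A$ is spanned by

$$e_\alpha=\alpha+H_\alpha,\quad H_\alpha=\pi^\sharp\alpha+\theta\alpha\quad(\alpha\in T^*U),\qquad c_\xi=-\theta^*\xi+\tau\xi\quad(\xi\in\mathfrak g^*),$$

for a unique bivector field $\pi$, bundle map $\theta:T^*U\to\mathfrak g$, and $\ell:U\to\bigwedge^2\mathfrak g$. Write $e_\phi=e_{d\phi}$ and $H_\phi=H_{d\phi}$.

Since $[\![e_\phi,e_\psi]\!]=d\{\phi,\psi\}+[\![H_\phi,H_\psi]\!]$, a generalized solution satisfies

$$[\![H_\phi,H_\psi]\!]=H_{\{\phi,\psi\}},\qquad\ker\pi^\sharp\cap\ker\theta=0.\tag{5}$$

We call any pair $(\pi,\theta)$ satisfying (5) a *base*. In particular $\pi$ is Poisson. We also have

$$\mathfrak k_p=\{\theta\alpha+\tau\xi:\pi^\sharp\alpha=\theta^*\xi\},\qquad\mathfrak k_p\cap\mathfrak g=\theta(\ker\pi^\sharp_p).\tag{6}$$

The *standard base* on $(\mathfrak l^*,p_0)$ consists of the linear Poisson structure and $\theta=i$. For it, $[\![e_z,e_w]\!]=e_{[z,w]}$. The skew tensor on $(e_z,c_\xi,c_\eta)$ is the left side of (2). On $(c_\xi,c_\eta,c_\zeta)$ it is the right side of (1) minus the left side. Hence **solutions are exactly the generalized solutions with the standard base**. By (6), the two definitions of the vertex algebra agree, and $\mathfrak k_p\cap\mathfrak g=\mathfrak l_p$.

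### 2.2 Automorphisms

Let $\Phi:(U,o)\to(D,1)$ and $\mu=d\Phi\,\Phi^{-1}$. The 3-form

$$\eta_\Phi(X,Y,Z)=-\tfrac12([\mu X,\mu Y],\mu Z)$$

is closed, being a pullback of the Cartan form. For a 2-form $\omega$, define

$$R_{\Phi,\omega}(X+\alpha+a)=X+\Bigl(\alpha+\iota_X\omega+(\mu,\operatorname{Ad}_\Phi a)-\tfrac12(\mu,\mu X)\Bigr)+\bigl(\operatorname{Ad}_\Phi a-\mu X\bigr).$$

This map is orthogonal and fixes $T^*U$. Modulo $T^*U$ it is conjugation by $\Phi$, an automorphism of the Lie algebroid $TU\oplus\mathfrak d$.

**Lemma 1.** *$R_{\Phi,\omega}$ preserves the bracket if and only if $d\omega=\eta_\Phi$.*

*Proof.* Put $R=R_{\Phi,\omega}$. The defect $\langle[\![Re,Re']\!],Re''\rangle-\langle[\![e,e']\!],e''\rangle$ is a skew tensor. It vanishes when $e''$ has zero anchor, because then only brackets modulo $T^*U$ enter.

For coordinate fields $X,Y,Z$ we have $X(\mu Y)-Y(\mu X)=[\mu X,\mu Y]$. Therefore

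$$\begin{aligned}\langle[\![RX,RY]\!],RZ\rangle&=d\omega(X,Y,Z)+(Z(\mu X),\mu Y)\\&\quad-\tfrac12\bigl(X(\mu Y,\mu Z)-Y(\mu X,\mu Z)+Z(\mu X,\mu Y)\bigr)\\&=(d\omega-\eta_\Phi)(X,Y,Z).\qquad\square\end{aligned}$$

For $\sigma:(U,o)\to(G,1)$, isotropy of $\mathfrak g$ shows that $R_\sigma=R_{\sigma,0}$ preserves the bracket and $A$, and that $R_\sigma R_{\sigma'}=R_{\sigma\sigma'}$. Let $\mathcal A$ be the group of operators

$$\Psi=R_\sigma f^*,$$

where $f$ is a diffeomorphism fixing $o$. It acts on generalized solutions and preserves vertex algebras. It acts on bases by $H'_{\phi\circ f}=\Psi H_\phi$, and bases in one orbit are called *isomorphic*. The *gauge transformations* of a base are the $R_\sigma$ that fix it.

The operator $\Psi$ fixes the standard base if and only if $\Psi H_z=H_{z\circ f}$ for all $z\in\mathfrak l$. This says precisely that $(f,\sigma)$ is admissible. Applying $\Psi$ to $c_{\operatorname{Ad}_\sigma^*\xi}$ and subtracting $e_{\mu^*\xi}$ gives (4).

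A path $\Psi_t$ in $\mathcal A$ satisfies $\dot\Psi_t\Psi_t^{-1}=[\![u_t,\cdot]\!]$, where the *generator* $u_t=X_t+x_t\in\Gamma(A)$ vanishes at $o$. Conversely, every such $u_t$ generates a path starting at $1$. To obtain it, let $f_t^{-1}$ be the flow of $-X_t$, and solve the transport equation $\dot\sigma_t\sigma_t^{-1}-(X_t\sigma_t)\sigma_t^{-1}=x_t$.

### 2.3 A normal form

**Lemma 2.** *A generalized solution $F$ with vertex algebra $\mathfrak k$ can be written as*
$$F=R_{\Phi,\omega}(TU\oplus\mathfrak k),\qquad d\omega=\eta_\Phi.$$
*The construction is canonical once we fix a subspace $Q\subset T_o^*U\oplus\mathfrak g^*$ on which $(\alpha,\xi)\mapsto\pi_o^\sharp\alpha-\theta_o^*\xi$ is an isomorphism onto $T_oU$. The values $d\Phi(o)$ and $\omega(o)$ then depend only on the fibre $F_o$.*

*Proof.* There is a unique map $(\alpha,\xi):U\to Q$ such that the section $e_\alpha+c_\xi$ has anchor $\mathcal E$. This section vanishes at $o$, and its derivative there depends only on $F_o$. Let $a$ be its $\mathfrak d$-component. Define $\Phi$ by $\Phi(o)=1$ and the nonsingular equation

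$$\tfrac{d}{dt}\Phi(tp)\cdot\Phi(tp)^{-1}=-a(tp)/t.$$

Then $\mu(\mathcal E)=-a$. So the conjugate $\bar F'$ of $\bar F$ by $\Phi^{-1}$ contains $\mathcal E$, and is therefore invariant under dilations.

If $X+b$ is a section of $\bar F'$, so is $p\mapsto X(tp)+t\,b(tp)$. Letting $t\to0$ and using transitivity gives $TU\subset\bar F'$. If $b$ is a section of $\bar F'\cap\mathfrak d$, so is $p\mapsto b(tp)$, and hence so is the constant $b(o)$. By ranks, $\bar F'=TU\oplus\mathfrak k$.

A Lagrangian subbundle projecting onto $TU\oplus\mathfrak k$ is the sum of $\mathfrak k$ and the graph of a unique 2-form. Applied to $R_{\Phi,0}^{-1}F$, this defines $\omega$. Since $F$ is Dirac, the calculation in Lemma 1 gives $d\omega=\eta_\Phi$. The last assertion follows from the construction. $\square$

## 3. Orbits and stabilizers

**Lemma 3.** *Let $F_0,F_1$ be generalized solutions with the same $\pi_o$, the same $\theta_o$, and the same vertex algebra. Then some $R_\sigma F_0$ has the same fibre at $o$ as $F_1$.*

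*Proof.* Work at $o$, and put $\mathfrak h=\theta(\ker\pi^\sharp)$. If $\xi$ annihilates $\mathfrak h$, then $\theta^*\xi=\pi^\sharp\alpha$ for some $\alpha$. By (6), $(\ell_1-\ell_0)\xi\in\mathfrak k\cap\mathfrak g=\mathfrak h$. Hence $\ell_1-\ell_0\in\mathfrak h\wedge\mathfrak g$, so

$$\ell_1-\ell_0=v\theta^*-\theta v^*$$

for some linear $v:T_oU\to\mathfrak g$ with $v\pi^\sharp=0$.

Put $\sigma(p)=\exp v(p)$. At $o$ we get $R_\sigma e_\alpha=e_\alpha$ and $R_\sigma c_\xi-e_{v^*\xi}=c_\xi+(v\theta^*-\theta v^*)\xi$. $\square$

**Proposition 4.** *If two generalized solutions $F_0,F_1$ have the same fibre at $o$, then $\Psi F_0=F_1$ for some $\Psi\in\mathcal A$. Once $Q$ is fixed, the construction is canonical, works in families, and gives $\Psi=1$ when $F_0=F_1$.*

*Proof.* Take $(\Phi_j,\omega_j)$ from Lemma 2 and set

$$\Phi_t=\exp\bigl((1-t)\log\Phi_0+t\log\Phi_1\bigr),$$

$$\omega_t=\kappa\eta_{\Phi_t}+(1-t)(\omega_0-\kappa\eta_{\Phi_0})+t(\omega_1-\kappa\eta_{\Phi_1}).$$

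Then $d\omega_t=\eta_{\Phi_t}$, so $R_t=R_{\Phi_t,\omega_t}$ preserves the bracket. Its value at $o$ is independent of $t$. Thus the Dirac structures $F_t=R_t(TU\oplus\mathfrak k)$ are all complementary to $A$ on a common neighbourhood of $o$.

Put $a_t=\dot\Phi_t\Phi_t^{-1}$. The operator $\dot R_tR_t^{-1}-[\![a_t,\cdot]\!]$ is tensorial, skew, and takes values in $T^*U$. It is therefore contraction of the anchor with a 2-form $B_t$. It is also a derivation of the bracket, which forces $dB_t=0$. With $\beta_t=-\kappa B_t$ we obtain

$$\dot R_tR_t^{-1}=[\![\beta_t+a_t,\cdot]\!].$$

The section $\beta_t+a_t$ vanishes at $o$. Decompose it as $u_t+v_t$ with $u_t\in\Gamma(A)$ and $v_t\in\Gamma(F_t)$. Let $\Psi_t\in\mathcal A$ be generated by $u_t$. For every section $e$ of $TU\oplus\mathfrak k$,

$$\tfrac d{dt}\bigl(\Psi_t^{-1}R_te\bigr)=\Psi_t^{-1}[\![v_t,R_te]\!]\in\Gamma(\Psi_t^{-1}F_t).$$

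So $\Psi_t^{-1}F_t$ has a frame whose derivative stays in its span, and this subbundle is constant. Hence $\Psi_1F_0=F_1$. If $F_0=F_1$, then $u_t=0$. $\square$

**Proposition 5.** *The stabilizer in $\mathcal A$ of a generalized solution $F$ consists of the endpoints of paths from $1$ with generators $H_{\phi_t}$, where $d\phi_t(o)=0$. In particular, it depends only on the base of $F$.*

*Proof.* Such paths preserve $F$, because $[\![H_\phi,\cdot]\!]=[\![e_\phi,\cdot]\!]$. Conversely, suppose $\Psi F=F$.

*Step 1: the linear stabilizer is connected.* At $o$, the group $\mathcal A$ acts on $V=T_o^*U\oplus\mathfrak g^*=A_o^*$. It acts through all invertible $\gamma$ with $(\gamma-1)V\subset T_o^*U$, and $\gamma$ records the 1-jet of $(f,\sigma)$.

The fibre $F_o$ is the graph of a skew form $\Pi$ on $V$, and it is preserved exactly when $\gamma$ preserves $\Pi$. Transitivity gives $T_o^*U\cap\operatorname{rad}\Pi=0$. Choose a complement $W\supset T_o^*U$ of the radical. Each $\gamma$ preserving $\Pi$ fixes the radical pointwise and preserves $W$.

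Let $N$ be the symplectic orthogonal of $T_o^*U$ in $W$. The condition $(\gamma-1)W\subset T_o^*U$ says that $\gamma$ fixes $N$ pointwise. The pointwise stabilizer of $N$ in $\operatorname{Sp}(W)$ is an extension of $\operatorname{Sp}(N^\perp/(N\cap N^\perp))$ by a unipotent group. It is therefore connected.

*Step 2: $\Psi$ is joined to $1$ inside the stabilizer of $F$.* Paths of 1-jets lift to $\mathcal A$, using linear $f$ and linear $\log\sigma$. An element with trivial 1-jet is joined to $1$ by interpolating $f$ and $\log\sigma$ linearly. By Step 1, there is therefore a path $\Psi_s$ from $1$ to $\Psi$ that preserves $F_o$.

Proposition 4 gives a path $M_s$ with $M_sF=\Psi_sF$ and $M_0=M_1=1$. Then $M_s^{-1}\Psi_s$ joins $1$ to $\Psi$ and preserves $F$.

*Step 3: its generator is Hamiltonian.* The generator $u$ of this path vanishes at $o$, and $[\![u,\cdot]\!]$ preserves $\Gamma(F)$. Write $R_{\Phi,\omega}^{-1}u=X+\alpha+b$, with $\Phi,\omega$ from Lemma 2. For every vector field $Y$,

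$$[X,Y]-\iota_Yd\alpha-Yb\in\Gamma(TU\oplus\mathfrak k).$$

So $d\alpha=0$ and, since $b(o)=0$, the function $b$ takes values in $\mathfrak k$. Put $\phi=-\kappa\alpha$. Then $u+d\phi\in\Gamma(F)$, which means $u=H_\phi$. Finally, $d\phi(o)=-\alpha(o)=0$. $\square$

**Proof of Theorem A(1).** Let $\operatorname{Aut}\subset\mathcal A$ be the stabilizer of the standard base. By Lemma 3 and Proposition 4, two solutions with the same vertex algebra are related by some $\Psi\in\mathcal A$. Since both have the standard base, $\Psi\in\operatorname{Aut}$. Thus $\operatorname{Aut}$ acts transitively on the solutions with a given vertex algebra.

The homomorphism $\Psi\mapsto f^{-1}$ maps $\operatorname{Aut}$ onto $\mathcal P$, and its kernel is the gauge group. By (5), paths generated by sections $H_{\phi_t}$ lie in $\operatorname{Aut}$. So $\operatorname{Ham}\subset\mathcal P$, and it is normal because Poisson maps conjugate Hamiltonian flows to Hamiltonian flows.

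By Proposition 5, the stabilizer of every solution has image exactly $\operatorname{Ham}$. Hence $\mathcal P$ acts on $\mathcal M$ with the stated orbits, and every stabilizer equals $\operatorname{Ham}$. $\square$

## 4. Existence

### 4.1 The transverse base

Let $(\pi,\theta)$ be a base. Let $S\ni o$ be a submanifold with $T_oS\oplus\operatorname{im}\pi_o^\sharp=T_oU$. Each covector on $S$ extends uniquely to a covector $\alpha$ on $U$ with $\pi^\sharp\alpha\in TS$. Restricting $\alpha\mapsto H_\alpha$ to these extensions defines a pair $(\pi_S,\theta_S)$ on $S$.

The next lemma is a local form of restriction to a Poisson transversal; compare [FGP, EE, BBLM].

**Lemma 6.** *Generalized solutions $F$ with base $(\pi,\theta)$ correspond bijectively to generalized solutions $F_S$ with base $(\pi_S,\theta_S)$. The bijection preserves vertex algebras and identifies gauge classes. Moreover, $\bar F_S$ is the part of $\bar F|_S$ with anchor tangent to $S$.*

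*Proof.* Weinstein's splitting theorem [W] gives a Poisson product $U=S\times N$, with Darboux coordinates $x_j,y_j$ on $N$ vanishing on $S$. To obtain the prescribed $S$, choose $x$ vanishing on $S$ at each step of his induction. Then solve $\{x,y\}=1$ with $y=0$ on a hypersurface containing $S$ and transverse to $X_x$.

By (5), the sections $H_{x_j},H_{y_j}$ commute, so they define a flat connection along $N$. Hence there is $\sigma$ with $\sigma|_S=1$ such that $R_\sigma$ carries them to $\partial_{y_j},-\partial_{x_j}$. Apply $R_\sigma$. For a function $\phi$ on $S$, the section $H_\phi$ commutes with these fields, so it is constant along $N$. The base is now the product of $(\pi_S,\theta_S)$ and $(\pi_N,0)$.

A generalized solution with this base contains all $e_{x_j},e_{y_j}$ and is invariant under brackets with them. It is therefore $F_S\times\operatorname{graph}(\pi_N)$ for a unique generalized solution $F_S$. Conversely, each such product is a generalized solution.

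A gauge transformation fixes $\partial_{x_j}$ and $\partial_{y_j}$, so it is constant along $N$. This identifies the gauge groups. The last assertion follows from $\sigma|_S=1$. $\square$

For the standard base, choose a vector space complement $\mathfrak q$ of $\mathfrak h$ in $\mathfrak l$. Take $S=p_0+\operatorname{Ann}\mathfrak q$, identified with $\mathfrak h^*$ by $p\mapsto(p-p_0)|_{\mathfrak h}$. We call $(\pi_S,\theta_S)$ the *transverse base*. At the origin, $\pi_S$ vanishes and $\theta_S$ is the inclusion $\mathfrak h\subset\mathfrak g$.

Suppose $[\mathfrak h,\mathfrak q]\subset\mathfrak q$. Since $p_0$ annihilates $[\mathfrak h,\mathfrak l]$, the fields $X_z$ with $z\in\mathfrak h$ are then tangent to $S$. In this case the transverse base is the standard base of $\mathfrak h\subset\mathfrak g$ at $0$.

### 4.2 The model base

Let $\mathfrak k\in\operatorname{Lag}_{\mathfrak h}$. Choose a linear projection $\rho:\mathfrak d\to\mathfrak h$, and let $s:\mathfrak h^*\to\mathfrak d$ be its adjoint. On $(\mathfrak h^*,0)$ put

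$$\Phi(p)=e^{sp},\qquad\omega=\kappa\eta_\Phi,\qquad F^{\mathfrak k}=R_{\Phi,\omega}(T\mathfrak h^*\oplus\mathfrak k).$$

By Lemma 1, this is an analytic transitive Dirac structure with vertex algebra $\mathfrak k$.

Write $T=\operatorname{ad}_{sp}$, $T_1=(e^T-1)/T$ and $T_2=(e^T-1-T)/T^2$. Then $\mu=T_1s$, and since $T$ is skew,

$$\omega(X,Y)=-\frac12\int_0^1\Bigl((e^{tT}-1)sX,\frac{e^{tT}-1}{T}sY\Bigr)dt=-\Bigl(\frac{\sinh T-T}{T^2}sX,\;sY\Bigr).$$

So the fibre $F^{\mathfrak k}_p\subset\mathfrak h^*\oplus\mathfrak h\oplus\mathfrak d$ consists of the triples

$$\bigl(X,\ \ \rho(T_1a-T_2sX),\ \ e^Ta-T_1sX\bigr),\qquad X\in\mathfrak h^*,\ a\in\mathfrak k.\tag{7}$$

These expressions also occur in Pujol's trivialization [P]. Here $s$ need not be equivariant.

Suppose that at $p=0$ the triple (7) lies in $A$. Then $a-sX\in\mathfrak g$, and pairing with $\mathfrak h\subset\mathfrak g\cap\mathfrak k$ gives $X=0$. Hence $a\in\mathfrak h$ and $a=\rho a=0$. So $F^{\mathfrak k}$ is a generalized solution.

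We call its base the *model base* of $\mathfrak k$. Taking $X=0$ and $a\in\mathfrak h$ in (7) shows that, at the origin, its bivector vanishes and its $\theta$ is the inclusion.

**Proof of Theorem A(2).** Let $F$ be a solution with vertex algebra $\mathfrak k$. Lemma 3 and Proposition 4 apply to $F_S$ and $F^{\mathfrak k}$, so their bases are isomorphic.

Conversely, suppose $\Psi$ carries the model base to the transverse base. Then Lemma 6 extends $\Psi F^{\mathfrak k}$ to a solution with vertex algebra $\mathfrak k$. $\square$

## 5. Proof of Theorem B

### Part 1

Let $\mathfrak g=\mathfrak h\oplus\mathfrak m$ be an invariant decomposition. Then $\mathfrak q=\mathfrak l\cap\mathfrak m$ is an invariant complement of $\mathfrak h$ in $\mathfrak l$. By Section 4.1, in proving the statements about solutions we may assume $\mathfrak l=\mathfrak h$ and $p_0=0$.

*Existence.* If a solution exists, (2) shows that the Lagrangian subspace $\tau_0(\mathfrak g^*)$ is $\mathfrak h$-invariant. So $\mathfrak m\oplus\tau_0(\mathfrak g^*)$ is an invariant complement of $\mathfrak h$ in $\mathfrak d$.

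Conversely, given such a complement, choose $\rho$ equivariant. For $z\in\mathfrak h$ we then have $sX_z(p)=Tz$. Put $X=X_z(p)$ and $a=z$ in (7). Since $T_1-T_2T=1$ and $e^T-T_1T=1$, the result is $e_z$. Hence $F^{\mathfrak k}$ has the standard base, and it is an analytic solution for every $\mathfrak k\in\operatorname{Lag}_{\mathfrak h}$.

*Uniqueness.* Let $F_0,F_1$ be solutions with the same vertex algebra. By (2) and the proof of Lemma 3, the difference $\ell_1(0)-\ell_0(0)$ is an invariant element of $\bigwedge^2\mathfrak h\oplus(\mathfrak h\wedge\mathfrak m)$. So the map $v$ in Lemma 3 can be chosen equivariant, and $\exp v$ is a gauge transformation. We may therefore assume that the fibres at $0$ agree.

The group generated by $\exp\mathfrak h$ acts on $E$ through the coadjoint action on $\mathfrak h^*$ and the adjoint action on $\mathfrak d$. Its generators are $[\![H_z,\cdot]\!]=[\![e_z,\cdot]\!]$. It preserves $F_0$, $F_1$, $A$, $\mathfrak k$, $\mathcal E$ and $\kappa$.

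Take $Q=\operatorname{Ann}\mathfrak m\subset\mathfrak g^*$. The corresponding subbundle of $F_j$ consists of the elements with zero $T^*U$-component and with $\mathfrak d$-component orthogonal to $\mathfrak m$. It is invariant. Every step of Lemma 2 and Proposition 4 is now equivariant, so $[\![H_z,u_t]\!]=0$. The bracket on $A$ is skew, so the resulting $\Psi=R_\sigma f^*$ fixes each $H_z$.

Thus $\Psi e_z=d(z\circ f)+H_z$ and $e_z=dz+H_z$ both lie in $F_1$. Since $F_1\cap T^*U=0$, we get $d(z\circ f)=dz$ for all $z$. Hence $f=\mathrm{id}$, and $\Psi$ is a gauge transformation.

This proves the statements about solutions for the original $\mathfrak l$ and $p_0$. Apply them to $\mathfrak d=\mathfrak g\ltimes\mathfrak g^*$, where $\ell=0$ is a solution. Theorem A(1) then gives $\operatorname{Out}=1$. $\square$

### Part 2

Translate $p_0$ to $0$. Since $\pi=0$, the group $\operatorname{Ham}$ is trivial and (3) reads

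$$(d_pf)^*=\operatorname{Ad}_{\sigma(p)}|_{\mathfrak l}.$$

So $\sigma$ takes values in the normalizer of $\mathfrak l$. Hence $\operatorname{Out}$ consists of the germs $f$ with $f(0)=0$, $d_0f=1$ and $\log d_pf\in\mathfrak w$. Indeed, given such an $f$, a linear lift of $\log d_pf$ to the normalizer provides $\log\sigma$.

This is the group of automorphisms of a flat $G$-structure that are tangent to the identity, and the remaining argument is classical [K]. Let $\mathfrak n$ be the Lie algebra of vector fields vanishing to second order at $0$ whose Jacobian takes values in $\mathfrak w$. By the variational equation, flows of time-dependent elements of $\mathfrak n$ lie in $\operatorname{Out}$.

Conversely, for $f\in\operatorname{Out}$, the path $f_t(p)=f(tp)/t$ joins the identity to $f$ inside $\operatorname{Out}$. Its generator $\dot f_t\circ f_t^{-1}$ lies in $\mathfrak n$.

At every point, the Taylor term of degree $j+1$ of an element of $\mathfrak n$ lies in $\mathfrak w^{(j)}$. If some $\mathfrak w^{(j)}$ vanishes, all elements of $\mathfrak n$ are therefore polynomial. Then $\mathfrak n=\bigoplus_{j\ge1}\mathfrak w^{(j)}$ is finite-dimensional and nilpotent, and $\operatorname{Out}=\exp\mathfrak n$.

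In all cases $\exp$ is injective on $\bigoplus_{j\ge1}\mathfrak w^{(j)}$, by comparing the lowest terms in which two fields differ. If no prolongation vanishes, this space is infinite-dimensional. $\square$

### Part 3

Evaluating (3) at $0$ gives $d_0f=1$. The elements of $\mathcal A$ with $d_0f=1$ form a prounipotent group. So each is $\exp[\![u,\cdot]\!]$ for a unique $u=V+\Sigma\in\Gamma(A)$, where $V$ has order at least $2$ and $\Sigma(0)=0$.

The element lies in $\operatorname{Aut}$ exactly when $\phi\mapsto H_\phi$ intertwines $\exp V$ with $\exp[\![u,\cdot]\!]$. Taking logarithms, this means $[\![u,H_\phi]\!]=H_{V\phi}$. It suffices to test linear functions $z\in\mathfrak l$.

Put $c(z)=Vz$. The vector field component of the condition says that $c:\mathfrak l\to\widehat S\mathfrak l$ is a 1-cocycle. The $\mathfrak g$-component says

$$d\bigl(c(z)\bigr)=-X_z\Sigma-[z,\Sigma].$$

That is, $dc$ is the coboundary of $-\Sigma\in\widehat S\mathfrak l\otimes\mathfrak g$. These equations split by degree, with $c$ of degree $n\ge2$ and $\Sigma$ of degree $n-1$.

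So $\mathcal P$ is the exponential of the product of the spaces of cocycles whose classes lie in the stated kernels. The subgroup $\operatorname{Ham}$ is the exponential of the closed ideal of fields $X_\phi$ with $\phi$ of order at least $2$. These correspond exactly to the coboundaries. Taking the quotient proves the claim. $\square$

## 6. Proof of Theorem C

Fix a triangular decomposition $\mathfrak g=\mathfrak n^-\oplus\mathfrak t\oplus\mathfrak n^+$. For a set $I$ of simple roots, let $\mathfrak g_I$ and $\mathfrak z_I$ be the derived algebra and the centre of the standard Levi subalgebra. Let $\mathfrak n_I^\pm$ be the nilradicals of the two opposite parabolics.

We use Karolinsky's classification in the form given in [EL, §2]. Every Lagrangian subalgebra of $\mathfrak g\oplus\mathfrak g$ is conjugate, under the adjoint group of $\mathfrak g\oplus\mathfrak g$, to one of the form

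$$V+(\mathfrak n_I^+\oplus\mathfrak n_J^-)+\{(y,\gamma y):y\in\mathfrak g_I\}.\tag{8}$$

Here $V\subset\mathfrak z_I\oplus\mathfrak z_J$ is Lagrangian, and $\gamma:\mathfrak g_I\to\mathfrak g_J$ is the isomorphism induced by an isometry $I\to J$.

**Lemma 7.** *Every conjugacy class $\mathcal O$ of Lagrangian subalgebras of $\mathfrak g\oplus\mathfrak g$ has a dense Zariski open subset $\mathcal O'$, invariant under the diagonal group, on which $\mathfrak k\cap\mathfrak g$ consists of semisimple elements.*

*Proof.* Let $\mathcal O'$ be the set of $\mathfrak k\in\mathcal O$ such that $\mathfrak k\cap\mathfrak g$ has no nonzero nilpotent element. It is invariant under the diagonal group. It is Zariski open because the projectivized nilpotent cone is complete.

To see that it is nonempty, conjugate the second factor of (8) by the torus element acting as $c^m$ on root spaces of height $m$. The result and the diagonal are both graded by height. An element $(x,x)$ of height $m$ in their intersection satisfies

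$$x=c^m\gamma(\operatorname{pr}_Ix)\quad(m>0),\qquad x=c^{-m}\gamma^{-1}(\operatorname{pr}_Jx)\quad(m<0),$$

where $\operatorname{pr}_I$ keeps the root components lying in $\mathfrak g_I$. For all but finitely many $c$, these equations force $x=0$. The intersection then lies in $\mathfrak t$. So $\mathcal O'$ is nonempty, and it is dense because $\mathcal O$ is irreducible.

The algebra (8) is spanned by semisimple and nilpotent elements of $\mathfrak g\oplus\mathfrak g$. A linear Lie algebra generated by such elements contains the Jordan components of all its elements [B, Ch. VII, §5, no. 5]. Hence so does $\mathfrak k\cap\mathfrak g$ for each $\mathfrak k\in\mathcal O$. On $\mathcal O'$ all nilpotent components must vanish. $\square$

Let $p_0$ be any point in the domain of a holomorphic solution. Write $F=R_{\Phi,\omega}(TU\oplus\mathfrak k)$ near $p_0$, so that $\mathfrak k_p=\operatorname{Ad}_{\Phi(p)}\mathfrak k$. Projecting $A+F=E$ to $\mathfrak d$ at $p_0$ gives

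$$\mathfrak g+\mathfrak k+\mu(T_{p_0}U)=\mathfrak d.$$

So the map $(x,p)\mapsto\operatorname{Ad}_x\mathfrak k_p$, from $G\times U$ to the conjugacy class $\mathcal O$ of $\mathfrak k$, is a submersion at $(1,p_0)$.

By Lemma 7, there are points $p$ arbitrarily close to $p_0$ with $\mathfrak k_p\in\mathcal O'$, and this condition is open. Since $\mathfrak k_p\cap\mathfrak g=\mathfrak l_p$, these points are toral. This proves the density statement and the necessity of a toral point.

Conversely, let $p_0$ be toral. Then $\mathfrak h$ is abelian and lies in a Cartan subalgebra, which we take as $\mathfrak t$. It acts semisimply on $\mathfrak d$, so Theorem B(1) shows that the vertex map is bijective. Let $\mathfrak h'$ be the Killing orthogonal of $\mathfrak h$ in $\mathfrak t$. Then

$$\{(x+y,x-y):x\in\mathfrak h,\ y\in\mathfrak h'\}+(\mathfrak n^+\oplus\mathfrak n^-)$$

is a Lagrangian subalgebra meeting the diagonal in $\mathfrak h$. So $\operatorname{Lag}_{\mathfrak h}$ is nonempty. $\square$

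## 7. Duality

The Poisson groupoid of a solution has Lie algebroid $A$, and its dual has Lie algebroid $F\cong A^*$. The canonical morphisms from $T^*U$ are $dz\mapsto H_z=X_z+z$ and $dz\mapsto e_z$, respectively. Being dynamical means that the canonical morphism has this constant form in some trivialization.

Accordingly, we call a germ of a solution *bidynamical* if there are an embedding of Lie algebras $j:\mathfrak l\to\mathfrak k$ and a Lie algebroid isomorphism $TU\oplus\mathfrak k\to F$ over the identity that carries $X_z+j(z)$ to $e_z$.

After composing with a constant automorphism of $\mathfrak k$, we may assume the isomorphism is the identity on $\mathfrak k$ at $p_0$. Its restriction to $TU$ is a flat splitting $X\mapsto X-\mu X$ of $\bar F$. So $\mu=d\Phi\,\Phi^{-1}$ with $\Phi(p_0)=1$. Constant sections of $\mathfrak k$ go to parallel sections, so the isomorphism is conjugation by $\Phi$. A solution is therefore bidynamical exactly when there are $j$ and $\Phi$ with

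$$\bar F=\Phi\,(TU\oplus\mathfrak k)\,\Phi^{-1},\qquad\mu(X_z)=\operatorname{Ad}_\Phi j(z)-z\quad(z\in\mathfrak l).\tag{9}$$

In that case the dual solution is explicit. Write $F=R_{\Phi,\omega}(TU\oplus\mathfrak k)$ as in Lemma 2. The Dirac structure $R_{\Phi,\omega}^{-1}A$ is complementary to $TU\oplus\mathfrak k$ and contains $X_z-dz+j(z)$. Reversing the signs of covectors and of the form on $\mathfrak d$ turns it into a solution for $j(\mathfrak l)\subset\mathfrak k$, with vertex algebra $\mathfrak g$.

**Proof of Theorem D.** Suppose (9) holds. Evaluating at $p_0$ gives $j(z)=z$ for $z\in\mathfrak h$, which is condition 2.

For $z\in\mathfrak h$, equation (9) now says that $\Phi$ is equivariant under conjugation. So the map

$$r:\mathfrak g\to T_{p_0}^*U=\mathfrak l,\qquad r(x)=(\mu_{p_0},x),$$

is $\mathfrak h$-equivariant. For $z\in\mathfrak h$, the elements $R_{\Phi,\omega}z$ and $e_z$ of $F_{p_0}$ agree modulo covectors. They are therefore equal, and so $r(z)=z$. Composing $r$ with an invariant projection $\mathfrak l\to\mathfrak h$ gives condition 1.

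Conversely, assume conditions 1 and 2, and let $j$ be the given embedding. Take $\mathfrak q=\mathfrak l\cap\mathfrak m$ and the slice $S$ of Section 4.1. As in the proof of Theorem B(1), Lemma 2 gives an $\mathfrak h$-equivariant map $\Phi_S:S\to D$ with $\bar F_S=\Phi_S(TS\oplus\mathfrak k)\Phi_S^{-1}$.

Near $p_0$, the coadjoint action identifies $\mathfrak l^*$ with $L\times_{\exp\mathfrak h}S$. Integrate $j$ locally and define

$$\Phi(\lambda\cdot p)=\lambda\,\Phi_S(p)\,j(\lambda)^{-1}\qquad(\lambda\in L,\ p\in S).$$

This is well defined because $j$ is the identity on $\mathfrak h$, and it satisfies the second equation in (9).

Hence the subalgebroids $\bar F$ and $\Phi(TU\oplus\mathfrak k)\Phi^{-1}$ both contain every $H_z$. Along $S$, their parts with anchor tangent to $S$ both equal $\bar F_S$, by Lemma 6. The fields $X_z$ span the directions transverse to $S$, so the two subalgebroids agree along $S$. Both are invariant under the flows of the $H_z$, so they agree near $p_0$. This proves (9). $\square$

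Away from $0$, a reductive decomposition is neither sufficient nor necessary for a solution to be bidynamical.

- Take $\mathfrak l=\mathfrak g=\mathfrak{sl}_2(\mathbb C)$, $\mathfrak d=\mathfrak g\ltimes\mathfrak g^*$, and $p_0$ regular semisimple. Theorem B(1) gives a solution with the solvable vertex algebra $\mathfrak h\ltimes\operatorname{Ann}\mathfrak h$. It is not bidynamical, although $\mathfrak g=\mathfrak l\oplus0$ is a reductive decomposition.
- Take $\mathfrak l$ to be a Borel subalgebra of $\mathfrak g=\mathfrak{sl}_2(\mathbb C)$, with $\mathfrak d=\mathfrak g\oplus\mathfrak g$ and $p_0$ generic, so that $\mathfrak h=0$. The vertex algebra $\{(y,-y):y\in\mathfrak t\}+(\mathfrak n^+\oplus\mathfrak n^-)$ contains a copy of $\mathfrak l$. The corresponding solution is bidynamical, although $\mathfrak l$ has no invariant complement in $\mathfrak g$.
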